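\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\conv}{conv}

\title{Double-normal pairs in space: a short proof and the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum number of double-normal pairs among $n$ points of $\R^d$ is $\frac12(1-1/k)n^2+o(n^2)$ for an integer $k=k(d)$, and the same holds for strict double-normal pairs with an integer $k'(d)$. A. Kupavskii bounded $k(d)$ from above and $k'(d)$ from below in terms of sets with non-obtuse and acute angles.

We give a short proof of these bounds. The upper bound comes from applying one volume comparison twice, and the lower bound from an explicit formula. The proof gives more: both $k(d)$ and $k'(d)$ equal the largest integer $k$ with $k2^k\le 2^d$.
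\end{abstract}

\section{Introduction}

Two distinct points $p,q$ of a finite set $V\subset\R^d$ form a \textit{double-normal pair} if
$$\langle z-p,q-p\rangle\ge 0\quad\text{and}\quad\langle z-q,p-q\rangle\ge 0\qquad\text{for all }z\in V.$$
The pair is \textit{strict} if both inequalities are strict for all $z\ne p,q$. The (strict) double-normal pairs are the edges of the \textit{(strict) double-normal graph} of $V$.

The double-normal graph is complete exactly when $V$ has no obtuse angle, and the strict one is complete exactly when all angles of $V$ are acute. Let $D(m)$ and $D'(m)$ be the least dimensions that contain $m$-point sets of these two kinds. L. Danzer and B. Gr\"unbaum \cite{DG} proved that $D(m)=\lceil\log_2m\rceil$. Exponentially large acute sets were found by P. Erd\H os and Z. F\"uredi \cite{EF} and enlarged by V. Harangi \cite{H}. Later B. Gerencs\'er and V. Harangi \cite{GH} constructed $2^{d-1}+1$ such points in $\R^d$. The exact value of $D'$ is not known in general; see \cite{GH2} for recent progress.

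H. Martini and V. Soltan \cite{MS} asked how many edges a (strict) double-normal graph on $n$ points of $\R^d$ can have. Write $K_k(N)$ for the complete $k$-partite graph with parts of size $N$. Let $k(d)$ be the largest $k$ such that, for every $N$, some double-normal graph in $\R^d$ contains $K_k(N)$. Define $k'(d)\le k(d)$ in the same way for strict graphs. By the Erd\H os--Stone theorem \cite{ES}, the two maxima are $\frac12(1-1/k)n^2+o(n^2)$ with $k=k(d)$ and $k=k'(d)$, respectively. J. Pach and K. Swanepoel settled the planar problem in \cite{PS2} and obtained the first bounds in higher dimensions.

\begin{thm}[\cite{PS1}]\label{thps}
If $d\ge3$, then $\lceil d/2\rceil\le k'(d)\le k(d)\le d-1$. Moreover, $k'(d)\ge d-O(\log d)$.
\end{thm}

The theorem that we reprove is the following improvement by A. Kupavskii.

\begin{thm}[{\cite[Theorem 3]{K}}]\label{thk}
For $d\ge1$,
\begin{align}
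k(d)+D(k(d))&\le d,\label{eup}\\
k'(d)+D'(k'(d))&\ge d\qquad\text{unless }d\in\{2,4\}.\label{elow}
\end{align}
Also, $k(d)+\log_2k(d)\le d$ for every $d$, and $k'(d)+\log_{1.2}k'(d)\ge d$ for every $d\ge3$.
\end{thm}

The last inequality is stated in \cite{K} only for large $d$. On the other hand, (\ref{elow}) is stated there with no exceptions, and in that form it is false: for instance, $k'(4)=2$ and $D'(2)=1$. The construction in \cite{K} shows that $k'(m+D'(m))\ge m$ for all $m$. We prove (\ref{elow}) in every dimension in which it is true. Both Theorem \ref{thk} and the bound $k'(m+D'(m))\ge m$ follow from an exact formula.

\begin{thm}\label{thmain}
For every $d\ge1$,
$$k(d)=k'(d)=\max\{k:\ k2^k\le 2^d\}.$$
\end{thm}

The inequality $k(d)2^{k(d)}\le2^d$ is equivalent to (\ref{eup}), so in this half only the proof is new. For the other half, \cite{K} and \cite{GH} together give $k'(d)\ge k(d)-1$; to our knowledge the equality has not been proved before. It answers Problem 2 of \cite{K} affirmatively and fills in the first value left open there.

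\begin{cor}
We have $k(6)=k'(6)=4$.
\end{cor}

Since $D'(4)=3$, inequality (\ref{elow}) is strict for $d=6$. Hence Problem 1 of \cite{K}, which asks whether it is always an equality, has a negative answer even apart from $d=2,4$. We do not treat the almost double-normal variant mentioned in \cite{K}.

Section 2 contains the upper bound in Theorem \ref{thmain}. Section 3 contains the lower bound and the deduction of Theorem \ref{thk}. The proofs use none of the results quoted above.\\

We write $\conv S$ for the convex hull of $S$. The \textit{width} of a compact set $S$ with respect to a linear function $f$ is
$$w(f,S)=\max_Sf-\min_Sf.$$
It does not change when $S$ is replaced by $\conv S$, and it is additive under Minkowski sums. For distinct points $a,b$ we put
$$f_{ab}(x)=\frac{\langle x,b-a\rangle}{\|b-a\|^2},\qquad\text{so that}\quad f_{ab}(b)-f_{ab}(a)=1.$$

\section{Upper bound on $\mathbf{k(d)}$}

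We prove a quantitative statement.

\begin{thm}\label{thup}
Let $0<\epsilon<1/k$ and $N>(1+\epsilon^{-2})^d$. If a double-normal graph in $\R^d$ contains $K_k(N)$, then
$$k2^k\le\Bigl(\frac2{1-k\epsilon}\Bigr)^d.$$
\end{thm}

Letting $\epsilon\to0$ gives $k(d)2^{k(d)}\le2^d$.

The only tool is the volume argument of Danzer and Gr\"unbaum \cite{DG}, which is the case $\lambda=1$ of the next lemma. A version for normed spaces is \cite[Lemma 1]{S}.

\begin{lem}\label{lemvol}
Let $\lambda>0$, let $x_1,\ldots,x_n\in\R^d$, and put $X=\{x_1,\ldots,x_n\}$. Suppose that for any $i\ne j$ there is a linear function $f$ with
$$0<w(f,X)\le\lambda\,|f(x_i)-f(x_j)|.$$
Then $n\le(1+\lambda)^d$.
\end{lem}

\begin{proof}
Passing to the affine hull of $X$, we may assume that $P=\conv X$ has positive volume. The $n$ translates $P+\lambda x_i$ lie in $P+\lambda P=(1+\lambda)P$. For $i\ne j$, the function $f$ maps $P+\lambda x_i$ and $P+\lambda x_j$ onto intervals of length $w(f,X)$ that are shifted against each other by at least this length. So the translates have disjoint interiors, and comparing volumes gives the bound.
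\end{proof}

The plan for Theorem \ref{thup} is as follows. In Step 1 we express the hypothesis through widths. In Step 2 we use Lemma \ref{lemvol} inside each part to build one $k$-point set and $k$ two-point sets. In Step 3 we apply the same lemma to their Minkowski sum.

Denote the parts of $K_k(N)$ by $V_1,\ldots,V_k$ and their union by $V$.\\

\noindent\textbf{Step 1. } Let $a,b\in V$ be distinct. The inequalities $f_{ab}(a)\le f_{ab}(z)\le f_{ab}(b)$ say that
$$\langle z-a,b-a\rangle\ge0\quad\text{and}\quad\langle z-b,a-b\rangle\ge0.$$
If $a,b$ lie in different parts, they hold for all $z\in V$, because $a,b$ is a double-normal pair. If $a,b\in V_i$, they hold for all $z\in V\setminus V_i$, because $a,z$ and $b,z$ are double-normal pairs. Thus
\begin{align}
w(f_{ab},V)&=1&&\text{if $a,b$ lie in different parts},\label{w1}\\
w\bigl(f_{ab},(V\setminus V_i)\cup\{a,b\}\bigr)&=1&&\text{if }a,b\in V_i.\label{w2}
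\end{align}

\noindent\textbf{Step 2. } Each part $V_i$ contains distinct points $a_i,b_i$ with $w(f_{a_ib_i},V_i)>\epsilon^{-2}$. Otherwise Lemma \ref{lemvol}, applied with the functions $f_{ab}$, would give $N\le(1+\epsilon^{-2})^d$.

Put $g_i=\epsilon f_{a_ib_i}$. The width of the convex set $\epsilon\conv V_i$ with respect to $g_i$ exceeds $1$. Hence we can choose a two-point set
$$S_i\subset\epsilon\conv V_i\qquad\text{with}\qquad w(g_i,S_i)=1.$$
Finally, put $S_0=\{b_1,\ldots,b_k\}$.

We claim that for each $i\in\{0,\ldots,k\}$ and any distinct $p,q\in S_i$ there is a linear function $f$ such that
\begin{equation}\label{key}
|f(p)-f(q)|=w(f,S_i)=1\qquad\text{and}\qquad w(f,S_j)\le\epsilon\ \text{ for all }j\ne i.
\end{equation}
If $i=0$, take $f=f_{pq}$. By (\ref{w1}), $w(f,S_0)=1$ and $w(f,S_j)\le\epsilon\,w(f,V_j)\le\epsilon$ for $j\ge1$. If $i\ge1$, take $f=g_i$. By (\ref{w2}), $w(f,S_0)\le\epsilon$ and $w(f,S_j)\le\epsilon\,w(f,V_j)\le\epsilon^2$ for $j\ne0,i$.\\

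\noindent\textbf{Step 3. } List the $k2^k$ sums $s_0+\dots+s_k$ with $s_i\in S_i$, and let $X$ be the set they form. Two entries $x,x'$ of the list use different summands $p,q$ from some $S_i$. For the corresponding function $f$, (\ref{key}) gives
$$|f(x)-f(x')|\ge1-k\epsilon\qquad\text{and}\qquad1\le w(f,X)\le1+k\epsilon.$$
So Lemma \ref{lemvol} applies with $\lambda=\frac{1+k\epsilon}{1-k\epsilon}$. Since $1+\lambda=\frac2{1-k\epsilon}$, Theorem \ref{thup} is proved.\qed\\

\noindent\textbf{Remark. } The idea that each part uses up one dimension goes back to \cite{PS1}, and the inequalities behind (\ref{w2}) appear in the proof of Lemma 6 there. The idea that the points $b_i$ need $\log_2k$ further dimensions is from \cite{K}, as is the use of a short and a long segment in each part.

The proof in \cite{K} shows that the directions involved are almost orthogonal. It needs a Ramsey-type theorem, a pruning of the parts, a geometric case analysis, limits of configurations, and an inductive extension of the Danzer--Gr\"unbaum theorem to slightly obtuse angles. None of these is needed here. The new points are to pair the \emph{function} given by a short segment with the \emph{direction} of a long one, which yields (\ref{key}) at all scales at once, and to count the points of a Minkowski sum instead of dimensions.

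\section{Lower bound on $\mathbf{k'(d)}$}

\subsection{The construction}

\begin{thm}\label{thlow}
Let $m\ge1$ and $k\le2^m$. For every $N$, some strict double-normal graph in $\R^{m+k}$ contains $K_k(N)$.
\end{thm}

Taking $m=d-k$, we get $k'(d)\ge k$ whenever $k\ge2$ and $k2^k\le2^d$. The bound $k'(d)\ge1$ is trivial. Thus Theorems \ref{thup} and \ref{thlow} together give Theorem \ref{thmain}.\\

\noindent\textbf{Step 1. } Take distinct vertices $p_1,\ldots,p_k$ of the cube $[0,1]^m$, and let $\bar p_i$ be the vertex opposite to $p_i$. Let $e_1,\ldots,e_k$ be the standard basis of $\R^k$. Put $r=\frac1{4m}$ and
$$x_i(t)=\bigl((1-t^2)p_i+t^2\bar p_i,\ \sqrt{2m}\,t\,e_i\bigr)\in\R^m\times\R^k,$$
$$V_i=\{x_i(r),x_i(r^2),\ldots,x_i(r^N)\}.$$
These $kN$ points are distinct. To see that pairs from different parts are strict double-normal pairs of $V=\bigcup_iV_i$, it suffices to show that
\begin{equation}\label{acute}
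\langle y-x,z-x\rangle>0\qquad\text{for }x\in V_i,\ y\in V\setminus V_i,\ z\in V\setminus\{x\}.
\end{equation}
Applying a symmetry of the cube, we may assume that $p_i=0$. Then $x=x_i(s)$ for some $s\le r$, and the first $m$ coordinates of $x$ all equal $s^2$.\\

\noindent\textbf{Step 2. } Suppose that $z\notin V_i$. In each of the first $m$ coordinates, the entries of $y-x$ and $z-x$ lie in $[-s^2,1]$, so their product is at least $-s^2$. Coordinate $m+i$ contributes $2ms^2$ to the scalar product, and the other contributions are nonnegative. Hence $\langle y-x,z-x\rangle\ge ms^2>0$.\\

\noindent\textbf{Step 3. } Suppose that $z=x_i(t)$ with $t\ne s$. Then
$$\langle y-x,z-x\rangle=(t-s)\bigl((t+s)h-2ms\bigr),\qquad\text{where }h=\sum_{c=1}^m(y_c-s^2).$$
The coordinates $y_1,\ldots,y_m$ lie in $[0,1]$, and one of them is at least $1-r^2$, because $y\in V_j$ with $p_j\ne0$. Therefore
$$\tfrac12<1-(m+1)r^2\le h\le m.$$
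If $t<s$, then $(t+s)h<2ms$, and both factors are negative. If $t>s$, then $t\ge4ms$, so $(t+s)h>t/2\ge2ms$, and both factors are positive. This proves (\ref{acute}) and Theorem \ref{thlow}.\qed\\

\noindent\textbf{Remark. } Giving each part its own extra coordinate, and placing its points along a plane arc so that they approach $p_i$ rapidly, is the scheme of \cite{PS1}, also used in \cite{K}. In those papers the $p_i$ must form an acute set, and the points are chosen recursively on circles. Moving a vertex of the cube inwards along the diagonal and lifting it into a new dimension is the device of Gerencs\'er and Harangi \cite{GH}, who credit the underlying idea to an anonymous contributor; Step 2 is their estimate. What we add is that a single parabola serves both purposes, so that no dimension is spent on making the $p_i$ acute.

\subsection{Proof of Theorem \ref{thk}}

To compare Theorem \ref{thmain} with (\ref{elow}) we need one fact about $D'$. It follows from \cite{DG}, and we include a proof.

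\begin{lem}\label{lemacute}
If $k\ge3$, then $D'(k)>\log_2k$.
\end{lem}

\begin{proof}
Let $X$ be a $k$-point set with only acute angles that affinely spans $\R^m$. Then $m\ge2$. Put $P=\conv X$. For distinct $x,y\in X$, the function $f_{xy}$ attains its minimum on $P$ only at $x$ and its maximum only at $y$. So $P+x$ and $P+y$ meet only in the point $x+y$. Since $2P$ stays connected after finitely many points are removed, the closed sets $P+x\subset2P$, $x\in X$, do not cover it. The uncovered part is relatively open, so it has positive volume, and $k<2^m$.
\end{proof}

Now let $k=k(d)=k'(d)$. By Theorem \ref{thmain}, $k\le2^{d-k}$ and $k+1>2^{d-k-1}$. As $k$ is a positive integer, this gives
\begin{equation}\label{two}
d-k-1\le\log_2k\le d-k.
\end{equation}
The vertices of the $(d-k)$-dimensional cube form no obtuse angle, so $D(k)\le d-k$. This proves (\ref{eup}), and its numerical form is part of (\ref{two}).

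If $d\ge5$, then $k\ge3$, and Lemma \ref{lemacute} with (\ref{two}) gives $D'(k)>d-k-1$, which is (\ref{elow}). For $d=1,2,3,4$ we have $k=1,1,2,2$, and so $k+D'(k)=1,1,3,3$. Thus (\ref{elow}) holds for $d=1,3$ and fails for $d=2,4$. Finally, if $d\ge3$, then $k\ge2$ and
$$\log_{1.2}k\ge2\log_2k\ge\log_2k+1\ge d-k.$$
This completes the proof of Theorem \ref{thk}.\qed

\end{document}
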